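# A short computer-free proof of Shimada's theorem on Zariski multiples of type $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimada classified up to homeomorphism the plane curves formed by a general $t_3$-sextic, its tangent line at the singular point, and $k$ of its 120 special tangent conics. The classes correspond to orbits of the Weyl group of $E_8$. We give a short proof that can be checked by hand. The identity $f=g^2+(y-q)h$, together with one nodal curve, gives the monodromy group. A parameter count replaces the computer verification of general position. We also show that the theorem remains true without the line.

## 1. Introduction

We work over $\mathbb C$, and homology has integer coefficients.

The *combinatorial type* of a reduced plane curve records the degrees of its components, the topological types of its singular points, and the component to which each local branch belongs. It determines the topology of the curve in a tubular neighbourhood ([2, Remark 3], [9]). A *Zariski $N$-tuple* consists of $N$ curves $D$ of the same combinatorial type for which the pairs $(\mathbb P^2,D)$ are pairwise non-homeomorphic [1].

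A *$t_m$-point* consists of $m$ smooth branches, any two of which have intersection number 2. A *$t_3$-sextic* is a plane sextic $C$ whose only singularity is a $t_3$-point $A$. Let $\Lambda$ be its tangent line at $A$. A smooth conic $\Gamma$ is a *special tangent conic* if $C+\Gamma$ has a $t_4$-point at $A$ and all other intersection multiplicities of $C$ and $\Gamma$ are even. For a set $S$ of $k$ such conics, put
$$D_S=C+\Lambda+\sum_{\Gamma\in S}\Gamma .$$

Let $\Delta$ be the set of 240 roots of the negative definite lattice $E_8$. The Weyl group $W$, generated by the reflections in the roots, is the full isometry group of $E_8$. It has order $696729600$. Let $N(k)$ be the number of $W$-orbits of $k$-element subsets of $\Delta/\pm1$.

**Theorem 1** (Shimada [7, Theorems 1.1 and 2.12, Proposition 2.9]). *Let $C$ be a general $t_3$-sextic.*

1. *$C$ has exactly 120 special tangent conics. The singular points of $D_S$ are a $t_{4+k}$-point at $A$, three tacnodes on each conic, where it touches $C$, and two nodes for each pair of conics. In particular, the combinatorial type of $D_S$ depends only on $k=|S|$.*
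2. *There is a bijection between the 120 conics and $\Delta/\pm1$ such that $(\mathbb P^2,D_S)$ and $(\mathbb P^2,D_{S'})$ are homeomorphic if and only if $S$ and $S'$ lie in the same $W$-orbit.*

*Hence the curves $D_S$ with $|S|=k$ have exactly $N(k)$ embedding topologies. They give a Zariski $N(k)$-tuple of degree $7+2k$, and*
$$N(k)\ge \frac1{348364800}\binom{120}{k}.$$

The inequality holds because $-1\in W$ acts trivially on $\Delta/\pm1$.

### The previous proof and what is new

The only earlier proof I know is Shimada's. It has four parts, which change as follows.

* **General position.** Shimada first determines the monodromy. He then enumerates its 4 orbits on pairs and 12 orbits on triples of lines of a del Pezzo surface, and checks seven configurations by computer over $\mathbb F_{19}$ [7, §4]. We replace all of this by a parameter count (Lemma 2), which uses neither monodromy nor orbits.
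* **Monodromy.** Shimada uses configurations of eight points in the plane to show that the monodromy group has index at most 2 in $W$. He excludes index 2 using a reflection and the simplicity of $O_8^+(2)$ [7, §3]. We observe that equations with a marked line form an affine space (Lemma 3). This removes the configuration spaces, the index argument and the simple group.
* **Passage to the plane.** Shimada transfers his results from a quadric cone by a birational map [7, §5]. We use one space of polynomials throughout.
* **The topological invariant.** Here we keep Shimada's idea, the intersection lattice of a double cover [7, §6]. Section 5 gives a complete proof, in which definiteness of $E_8$ makes a separate orientation lemma unnecessary.

Proving transitivity by irreducibility of an incidence variety is the method of Harris [4]. Conjugating one reflection to obtain all of them is standard, and is also the last step of [7, Proposition 3.8]. The description of the 240 lines by polynomials is classical; see Shioda [8].

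Sections 2–5 prove Theorem 1 without using any result of [7]. Section 6 is a supplement, which lowers the degree from $7+2k$ to $6+2k$.

### Standard facts used

**(F1)** ([3], [6, Ch. IV]) Let $X$ be a smooth projective surface with $-K_X$ ample and $K_X^2=1$. Then $H_2(X)=\operatorname{Pic}X$ and $K_X^\perp\cong E_8$. Call a smooth rational curve $\ell$ with $-K_X\cdot\ell=1$ a *line*. The map $\ell\mapsto[\ell]+K_X$ is a bijection from the lines to the roots of $K_X^\perp$.

**(F2)** (Picard–Lefschetz [5]) Suppose a proper holomorphic map from a complex 3-manifold to a disc has exactly one critical point, which is nondegenerate. Then the monodromy on $H_2$ of a smooth fibre is the reflection $s_\delta(a)=a+(a\cdot\delta)\delta$. Here $\delta^2=-2$, and $\delta$ is represented by a sphere near the critical point.

**(F3)** A dominant morphism between irreducible varieties of equal dimension is a finite unramified covering over a dense Zariski open set. A dense Zariski open subset $U$ of a smooth connected variety $M$ is connected, and $\pi_1(U)\to\pi_1(M)$ is onto.

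## 2. Equations

Take $\Lambda$ to be the line at infinity of the $(x,y)$-plane, and $A$ the point at infinity of the $y$-axis. Give $x$ weight 1 and $y$ weight 2. Let $V_d$ be the space of polynomials of weighted degree at most $d$, and let $P_d=V_d\cap\mathbb C[x]$. Then
$$\dim V_6=16,\qquad \dim V_4=9,\qquad \dim V_2=4,\qquad \dim V_0=1 .$$
For $f=\sum a_{ij}x^iy^j\in V_6$, put $f_\infty(c)=\sum_j a_{6-2j,j}\,c^j$.

### The sextics

In the local coordinates $u=x/y$, $v=1/y$ at $A$, a sextic $f=\sum a_{ij}x^iy^j$ has equation $\sum a_{ij}u^iv^{6-i-j}=0$. A $t_3$-point with tangent $\Lambda$ consists of three branches $v=cu^2+\cdots$ with distinct coefficients $c$. Substitute $v=cu^2$ and apply the implicit function theorem. This shows that $A$ is such a point exactly when $f\in V_6$ and $f_\infty$ is a cubic with distinct roots. The roots are the three coefficients $c$.

On $\Lambda$ the equation becomes $a_{60}u^6=0$, and $a_{60}=f_\infty(0)$. If $a_{60}=0$, the sextic contains $\Lambda$. The residual quintic then meets $\Lambda$ with multiplicity 4 at $A$, so there is a second singular point. If $a_{60}\ne0$, the sextic meets $\Lambda$ only at $A$.

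The equations of the $t_3$-sextics with the given $A$ and $\Lambda$ therefore form the set
$$T=\{f\in V_6:\ f_\infty\text{ is a cubic with distinct nonzero roots, and } f=0 \text{ is smooth in }\mathbb C^2\}.$$
For example, $y^3+x^6+1\in T$.

These sextics are irreducible. Indeed, if $C=C_1+C_2$ and $C_i$ has $m_i$ branches at $A$, then $\deg C_i=C_i\cdot\Lambda=2m_i$. Bézout's theorem would give $4m_1m_2=2m_1m_2$.

### The conics

The smooth conics tangent to $\Lambda$ at $A$ are the parabolas $\Gamma_q:\ y=q(x)$ with $\deg q=2$. The branch of $\Gamma_q$ at $A$ is $v=cu^2+\cdots$, where $c$ is the leading coefficient of $q$. The coefficient of $x^6$ in $f(x,q(x))$ is $f_\infty(c)$. So $\Gamma_q$ is a special tangent conic exactly when
$$f(x,q(x))=g(x)^2 \tag{1}$$
for a polynomial $g$ of degree 3.

Let $Q_f$ be the set of all $q\in P_2$ that satisfy (1) for some $g\in P_3$.

### The roots

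For $f\in T$, consider the surface
$$X=X_f:\quad w^2=z^6f(x/z,\,y/z^2)\qquad\text{in }\mathbb P(1,1,2,3),$$
with coordinates $(x:z:y:w)$. It is the union of the smooth affine surface $Y=\{w^2=f(x,y)\}$ and the smooth elliptic curve $E=\{z=0\}$, whose affine equation is $w^2=f_\infty(y)$.

The surface misses the two singular points of the ambient space. Thus $E$ is a smooth Cartier divisor, and $X$ is smooth along $E$ too. Since smoothness of $X_f$ is an open condition, $T$ is Zariski open in $V_6$. In Theorem 1, "general" refers to a dense Zariski open subset of $T$.

By adjunction $-K_X=E$, which is ample with $E^2=1$. So (F1) applies, and
$$L:=E^\perp\subset H_2(X)\quad\text{is isomorphic to } E_8 .$$

Each solution $(q,g)\in P_2\times P_3$ of (1) gives a line $\ell_{q,g}$, the closure of $\{y=q(x),\ w=g(x)\}$. Every line $\ell$ arises in this way. Indeed, the members of the pencil spanned by $x$ and $z$ have $E$-degree 1, so they are reduced and irreducible. They have square 1, whereas $\ell^2=-1$, so none contains $\ell$. Hence $x,z$ restrict to homogeneous coordinates on $\ell\cong\mathbb P^1$, and $y,w$ restrict to forms of degrees 2 and 3.

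By (F1), the solutions of (1) correspond bijectively to the roots $r_{q,g}=[\ell_{q,g}]-E$. The divisor $\ell_{q,g}+\ell_{q,-g}$ is cut out by $y=q$ and has class $2E$, so $r_{q,-g}=-r_{q,g}$. We obtain a bijection
$$Q_f\longrightarrow\Delta/\pm1,\qquad q\longmapsto\pm r_{q,g}. \tag{2}$$

## 3. General position

**Lemma 2.** *For general $f\in T$, the following hold for all distinct $q_1,q_2,q_3\in Q_f$, where $f(x,q_i)=g_i^2$.*

* (a) *$q_1$ has degree 2, and $g_1$ is a cubic with distinct roots.*
* (b) *$q_1-q_2$ has two distinct roots.*
* (c) *$q_1-q_2$ and $q_1-q_3$ have no common root.*

*Proof.* We show that the $f$ violating each condition form a constructible set of dimension at most $15<\dim T$.

Once $m$ solutions $(q_i,g_i)$ of (1) with distinct $q_i$ are prescribed, $f$ is determined up to adding an element of $\prod_{i=1}^m(y-q_i)\cdot V_{6-2m}$. For $m=1,2,3$ this leaves at most $9,4,1$ parameters for $f$, respectively.

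(a) The bad pairs $(q_1,g_1)$ lie in a hypersurface of $P_2\times P_3=\mathbb C^7$. The total is at most $6+9=15$.

(b) The bad pairs $(q_1,q_2)$ lie in a hypersurface of $P_2^2=\mathbb C^6$. We claim that, for any fixed $q_1\neq q_2$, the pair $(g_1,g_2)$ depends on at most 6 parameters.

Homogenize, so that the $q_i$ and $g_i$ are binary forms of degrees 2 and 3. By (1), $q_1-q_2$ divides $(g_1+g_2)(g_1-g_2)$. So
$$q_1-q_2=d_+d_-,\qquad d_+\mid g_1+g_2,\qquad d_-\mid g_1-g_2 .$$
Up to scalars, $q_1-q_2$ has finitely many factorizations. Each imposes $\deg d_++\deg d_-=2$ independent linear conditions on $(g_1+g_2,\,g_1-g_2)\in\mathbb C^8$. This proves the claim. The total is at most $5+6+4=15$.

(c) We may now assume that $f$ satisfies (a) and (b). Then
$$\text{no two of the conics meet at an affine point of } C. \tag{3}$$
Otherwise both would be tangent to $C$ there, hence to each other, contrary to (b).

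The bad triples $(q_1,q_2,q_3)$ lie in a hypersurface of $P_2^3=\mathbb C^9$. By the claim, $(g_1,g_2)$ adds at most 6 parameters. These data determine $f$ modulo $(y-q_1)(y-q_2)$. So they determine $g_3^2$ modulo the quartic
$$p=(q_3-q_1)(q_3-q_2).$$
By (3), $g_3$ is a unit in $\mathbb C[x]/(p)$. A unit has only two square roots in each local factor of this ring. Since $\deg g_3<\deg p$, there are finitely many choices of $g_3$. The total is at most $8+6+1=15$. ∎

**Proof of Theorem 1(1).** By (a), the special tangent conics are exactly the $\Gamma_q$ with $q\in Q_f$. By (2) there are 120 of them.

The coefficients $c$ of the branches of $D_S$ at $A$ are the three roots of $f_\infty$, the value $0$ for $\Lambda$, and the leading coefficients of the $q$'s. They are distinct by (a) and (b), so $A$ is a $t_{4+k}$-point. No other point of $\Lambda$ is singular.

By (a), each conic meets $C$ at three affine points, each with multiplicity 2. By (b), two conics cross transversally at two affine points. By (3) and (c), these crossings lie on no other component. ∎

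## 4. Sets in the same orbit give homeomorphic pairs

Equation (1) says that $y-q$ divides $f-g^2$. So the lines of $X_f$ correspond to the points over $f$ of the polynomial map
$$\Phi:\ P_2\times P_3\times V_4\longrightarrow V_6,\qquad (q,g,h)\longmapsto g^2+(y-q)h .$$
Both spaces are $\mathbb C^{16}$. By (F3), we can choose a dense Zariski open set $T^\circ\subset T$ on which Lemma 2 holds and over which $\Phi$ is a covering. From now on, fix $f\in T^\circ$.

The surfaces $X_{f'}$, $f'\in T$, form a smooth proper family in which the class of $E$ is invariant. Let $G\subset O(L)=W$ be the image of $\pi_1(T,f)$ under the monodromy.

**Lemma 3.** $G=W$.

*Proof.* The set $\Phi^{-1}(T^\circ)$ is Zariski open in $\mathbb C^{16}$, so it is connected. A path in it between two points over $f$ projects to a loop along which one line moves continuously to the other. Thus $G$ is transitive on the roots.

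Now put
$$\varphi=(y^3-3y+2)+(x^6-6x+5).$$
The critical values of the first bracket are $0$ and $4$. Those of the second are $5-5\zeta$ with $\zeta^5=1$. So the only critical point on $\varphi=0$ is $(1,1)$, and it is nondegenerate. Since $\varphi_\infty=c^3+1$, we have $\varphi-\varepsilon\in T$ for small $\varepsilon\neq0$.

The surfaces $X_{\varphi-\varepsilon}$ are smooth along $z=0$, and their affine parts are the level sets $\varphi-w^2=\varepsilon$. So (F2) applies to this family. The vanishing sphere misses $E$, so its class is a root. As $T$ is connected, $G$ contains a reflection $s_\delta$ in a root $\delta\in L$.

Finally, $\gamma s_\delta\gamma^{-1}=s_{\gamma\delta}$ for $\gamma\in G$. By transitivity, $G$ contains the reflections in all roots. ∎

**Proof of "if" in Theorem 1(2).** Suppose that $\gamma\in W$ carries $S$ to $S'$ under (2). By Lemma 3 and (F3), $\gamma$ is the monodromy of a smooth loop in $T^\circ$. Following the conics along this loop deforms $D_S$ into $D_{S'}$. By part (1), the deformation is equisingular, and so it is induced by an isotopy of $\mathbb P^2$.

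Explicitly, the singular points and their tangents move smoothly along the loop. Blowing up twice at $A$ and at each tacnode gives a smooth proper family of surfaces over $[0,1]$ with a relative normal crossing divisor. As in Ehresmann's theorem, lift the unit vector field of $[0,1]$ to a field tangent to all components of this divisor. Its flow preserves the exceptional curves, so it descends to a homeomorphism $(\mathbb P^2,D_S)\to(\mathbb P^2,D_{S'})$. ∎

## 5. Homeomorphic pairs give sets in the same orbit

Let $\Psi:(\mathbb P^2,D_S)\to(\mathbb P^2,D_{S'})$ be a homeomorphism.

**Step 1: lifting $\Psi$.** Every singular point of these curves has at least two branches. So the singular points are exactly the points where the curve is not a topological surface. Hence $\Psi$ maps irreducible components to irreducible components. It preserves their degrees, because it acts by $\pm1$ on $H_2(\mathbb P^2)$. Thus it preserves $C$ and $\Lambda$, and maps the conics of $S$ onto those of $S'$.

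Since $C$ is irreducible, $H_1(\mathbb C^2\setminus C)=\mathbb Z$. So $\mathbb C^2\setminus C$ has a unique connected double cover, namely $Y\setminus\{w=0\}$, and $\Psi$ lifts to it. The map $Y\to\mathbb C^2$ is proper and is one-to-one over $C$. Therefore the lift extends to a homeomorphism $\psi$ of $Y$.

**Step 2: an isometry of $L$.** Since $Y=X\setminus E$, the Thom isomorphism gives an exact sequence
$$H_2(Y)\xrightarrow{\ j\ }H_2(X)\xrightarrow{\ \cdot E\ }\mathbb Z .$$
So the image of $j$ is $L$. The map $j$ preserves intersection numbers and $L$ is nondegenerate. Hence $\ker j$ is the radical of the intersection form on $H_2(Y)$.

The homeomorphism $\psi$ multiplies this form by a sign. It therefore induces an automorphism $\gamma$ of $L$ with $\gamma j=j\psi_*$. The sign is $+1$, because $L$ is definite. So $\gamma\in O(L)=W$.

**Step 3: following the conics.** Suppose $\Psi(\Gamma_q)=\Gamma_{q'}$. The preimage of $\Gamma_q\setminus C$ in $Y$ has two connected components, with closures $\ell_{q,\pm g}\cap Y$. So $\psi$ maps $\ell_{q,g}\cap Y$ onto $\ell_{q',g'}\cap Y$ for a suitable square root $g'$ of $f(x,q')$.

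These are properly embedded connected oriented surfaces in $Y$. Their intersection numbers with compact cycles are preserved by $\psi$, up to a sign that depends only on orientations. The intersection number of $a\in H_2(Y)$ with $\ell_{q,g}\cap Y$ is
$$j(a)\cdot[\ell_{q,g}]=j(a)\cdot r_{q,g}.$$
Consequently, with one sign for all $b\in L$,
$$\gamma(b)\cdot r_{q',g'}=\pm\, b\cdot r_{q,g}=\pm\,\gamma(b)\cdot\gamma(r_{q,g}).$$
By nondegeneracy, $\gamma(r_{q,g})=\pm r_{q',g'}$. So $\gamma$ carries $S$ to $S'$ under (2). This completes the proof of Theorem 1. ∎

## 6. Supplement: the line can be omitted

**Theorem 4.** *Theorem 1(2) also holds for the curves $C+\sum_{\Gamma\in S}\Gamma$. They give a Zariski $N(k)$-tuple of degree $6+2k$.*

*Proof.* By Section 3, the combinatorial type depends only on $k$. The homeomorphisms of Section 4 preserve $\Lambda$, which proves "if". For the converse, let $\Psi$ be a homeomorphism between two of the new pairs. As before it preserves $C$, hence $A$, and it matches the conics.

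The map $(xz:y:z^2):X\dashrightarrow\mathbb P^2$ is undefined only at the two points $y=z=0$, where $y,z$ are local coordinates. Blow them up to get $\widetilde X$, with exceptional curves $e_\pm$. Each $e_\pm$ maps isomorphically onto $\Lambda$. The preimage of $A$ is the strict transform $\widetilde E$ of $E$, and $\widetilde E^2=-1$. Thus $Y'=\widetilde X\setminus\widetilde E$ is the double cover of $\mathbb P^2\setminus\{A\}$ branched along $C$.

Since $H_1(\mathbb P^2\setminus C)=\mathbb Z/6$, the argument of Step 1 lifts $\Psi$ to $Y'$. The lift commutes with the deck involution $\iota$. As in Step 2, it induces an automorphism $\gamma$ of the nondegenerate lattice $\widetilde E^\perp$ that commutes with $\iota$ and preserves the form up to sign.

The involution $\iota$ fixes the pullback of $E$, acts as $-1$ on $L$, and exchanges $e_+$ and $e_-$. Its $(-1)$-eigenlattice is therefore
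$$L\oplus\mathbb Z(e_+-e_-)\cong E_8\oplus A_1 .$$
This lattice is definite and is preserved by $\gamma$, so $\gamma$ is an isometry. It preserves the $E_8$ component of the root system, so it restricts to an element of $O(L)=W$. Step 3, applied in $Y'$ to cycles with class in $L$, shows that this element carries $S$ to $S'$. ∎
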